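\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\cone}{cone}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\reg}{\mathcal O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
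\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title{Derived autoequivalences of products of Calabi--Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that derived autoequivalences need not respect the Beauville--Bogomolov decomposition of a simply connected variety. For every $n\ge2$ we construct a spherical functor from a phantom category to the derived category of a product of $n$ strict Calabi--Yau varieties. No non-zero power of the associated twist splits along any partition of the factors. Hence the autoequivalences which come from the factors form a subgroup of infinite index. The twist acts trivially on the Grothendieck group and on rational cohomology.
\end{abstract}
\maketitle

\section{Introduction}
A simply connected smooth projective variety $Y$ over $\C$ with trivial canonical bundle has a Beauville--Bogomolov decomposition (see \cite{Bea1})
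\[Y\cong Y_1\times\dots\times Y_n\]
into irreducible symplectic varieties and strict Calabi--Yau varieties. The latter are the simply connected varieties of dimension at least three with trivial canonical bundle and without holomorphic forms of intermediate degree. The decomposition is canonical, since every automorphism of $Y$ is a product of isomorphisms between the factors (see \cite[section 3]{Bea2}).

It is natural to ask whether the induced tensor decomposition of $\D^b(Y)$ is canonical as well. A permutation $\sigma$ and equivalences $\Psi_i\colon\D^b(Y_i)\to\D^b(Y_{\sigma(i)})$ give an autoequivalence $\Psi_1\boxtimes\dots\boxtimes\Psi_n$ of $\D^b(Y)$. These \emph{product autoequivalences} form a subgroup $\Aut^{\boxtimes}(\D^b(Y))\subset\Aut(\D^b(Y))$, and the question is whether this is the whole group. We recall some related facts.
\begin{itemize}
\item Shifts, push-forwards along automorphisms and tensor products with line bundles all lie in $\Aut^{\boxtimes}(\D^b(Y))$.
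\item Simple connectedness is essential. On the square of an elliptic curve, automorphisms and line bundles already mix the factors. The full group for abelian varieties was determined by Orlov \cite{Orl2}.
\item Huybrechts and Nieper-Wi{\ss}kirchen \cite{HNW} studied how the building blocks of the decomposition behave under derived equivalences and proved that being irreducible symplectic is a derived invariant. For arbitrary holomorphic symplectic varieties, Leijnse \cite{Lei} and Abuaf \cite{Abu} recently obtained results on the induced maps in cohomology and on Hodge numbers.
\item An exceptional object on a Fano variety restricts to a spherical object on an anticanonical divisor and thus gives an autoequivalence (see \cite{ST}). An exterior product of spherical objects, however, has the endomorphisms of a product of spheres and is not spherical.
\end{itemize}
We answer the question in the negative, for any number of factors. We are not aware of an earlier example.

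For $I\subset\{1,\dots,n\}$ let $I^c$ be the complement and $Y_I:=\prod_{i\in I}Y_i$. We call $I$ \emph{non-trivial} if both $I$ and $I^c$ are non-empty. An autoequivalence of $\D^b(Y)$ is \emph{decomposable} if it is isomorphic to $\Psi_1\boxtimes\Psi_2$ for some non-trivial subsets $I,J$ and some equivalences
\[\Psi_1\colon\D^b(Y_I)\to\D^b(Y_J)\quad,\quad\Psi_2\colon\D^b(Y_{I^c})\to\D^b(Y_{J^c})\,.\]
For $n\ge 2$ all product autoequivalences are decomposable. Let $\Sigma$ be the blow-up of $\PP^2$ in one point. Its anticanonical bundle is very ample. By the Lefschetz theorem, the smooth anticanonical divisors in $\Sigma^r$ for $r\ge2$ are strict Calabi--Yau varieties.

\begin{theorem}\label{main}
For every $n\ge2$ there is an integer $r_0\ge 2$ with the following property. For $i=1,\dots,n$ let $r_i\ge r_0$, let $Y_i\subset\Sigma^{r_i}$ be any smooth anticanonical divisor, and set $Y=Y_1\times\dots\times Y_n$. Then there is a spherical functor $F\colon\cP_\C\to\D^b(Y)$ whose twist $T\in\Aut(\D^b(Y))$ satisfies the following.
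\begin{enumerate}
\item For $m\neq0$ the power $T^m$ is not decomposable. In particular, $\Aut^{\boxtimes}(\D^b(Y))$ has infinite index in $\Aut(\D^b(Y))$.
\item The Fourier--Mukai kernel of $T$ has the same class in $K_0(Y\times Y)$ as the structure sheaf of the diagonal.
\end{enumerate}
\end{theorem}

The source $\cP_\C$ is one of Krah's phantom categories \cite{Kra} and does not depend on $n$ or $Y$. By (ii), the twist cannot be detected in the Grothendieck group, the rational Chow groups or rational cohomology. We do not compute $r_0$, and the question remains open for products of irreducible symplectic varieties.

The monad of the restriction from $\prod\Sigma^{r_i}$ to $Y$ is given by a Koszul complex. We look for a subcategory on which only its two outer terms survive. Krug \cite{Kru} cuts down the exterior algebra monad of a diagonal embedding in a similar way, by taking invariants under the symmetric group. Here the middle terms vanish because they contain the Hochschild homology of a phantom as a tensor factor.

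Section \ref{prelim} collects the tools. In section \ref{cubes} we show that every category over $\Q$ with a full exceptional collection embeds into a tensor power of the derived category of the $A_2$-quiver. In section \ref{diag} we use the diagonal of a phantom to define a functor with the required vanishing, and we modify it so that it becomes fully faithful. Composing with the restriction to $Y$ gives the spherical functor in section \ref{restr}. The last section compares its twist with the decomposable autoequivalences.

\section{Saturated categories and spherical functors}\label{prelim}
Let $k$ be $\Q$ or $\C$. A \emph{category} is an idempotent complete pretriangulated dg category over $k$. Functors, tensor products and the functor categories $\Fun(\cA,\cB)$ and $\End(\cA)$ are taken in the sense of derived Morita theory (see \cite{Toe}). In particular, morphisms of functors have cones. A category is \emph{saturated} if it is smooth and proper. We use the following standard facts (see \cite{Toe}, \cite{TV}, \cite[section 4]{KL} and \cite[section 3]{Orl3}).
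\begin{enumerate}
\item Opposites, tensor products, admissible subcategories and scalar extensions of saturated categories are saturated. Morphisms between exterior products are computed by the K\"unneth formula, and tensor products of fully faithful functors are fully faithful. For smooth projective varieties $X,X'$ the category $\D^b(X)$ is saturated, we have $\D^b(X)\otimes\D^b(X')\simeq\D^b(X\times X')$, and functors $\D^b(X)\to\D^b(X')$ are the same as Fourier--Mukai kernels.
\item For saturated $\cA,\cB$ there is an equivalence $\cA^{op}\otimes\cB\simeq\Fun(\cA,\cB)$ sending $a\boxtimes b$ to $\Hom(a,-)\otimes b$. The \emph{diagonal} $\Delta_\cA\in\cA^{op}\otimes\cA$ is the object corresponding to the identity. A functor $\Psi$ then corresponds to $(\id\otimes\Psi)(\Delta_\cA)$.
\item Every functor $G$ between saturated categories has a left adjoint and a right adjoint $G^R$. A saturated category has a Serre functor $S_\cA$, and $S_{\cA\otimes\cB}\simeq S_\cA\otimes S_\cB$. If $G\colon\cA\to\cB$ is fully faithful, then
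\begin{equation}\label{serre}
G^RG\simeq\id\quad,\quad G^RS_\cB G\simeq S_\cA\,.
\end{equation}
\item Let $\Phi\colon\cB\to\cA$ be a functor between saturated categories. The \emph{gluing} along $\Phi$ is a saturated category with a semiorthogonal decomposition $\langle\cA,\cB\rangle$ such that $\Hom(b,a)=0$ and $\Hom(a,b)\simeq\Hom_\cA(a,\Phi b)$ as bimodules in $a\in\cA$ and $b\in\cB$. These properties determine it up to equivalence. If $c$ and $c'$ are the cones of morphisms $\theta\colon a\to b$ and $\theta'\colon a'\to b'$, there is a long exact sequence
\begin{equation}\label{les}
\dots\to\Hom^j(c,c')\to\Hom^j(a,a')\oplus\Hom^j(b,b')\xrightarrow{\partial}\Hom^j(a,b')\to\cdots
\end{equation}
in which the first map is induced by the projection functors and $\partial(f,g)=\theta'f-g\theta$.
\end{enumerate}

Let $\cA_1,\dots,\cA_n$ be saturated and $I\subset\{1,\dots,n\}$. The \emph{partial Serre functor} $S_I$ is the autoequivalence of $\cA_1\otimes\dots\otimes\cA_n$ which acts by $S_{\cA_i}$ on the factors with $i\in I$ and by the identity on the others.

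\begin{lemma}\label{hh}
Let $\cP$ be saturated with $\HH_*(\cP)=0$. Then $\Hom^*_{\End(\cP)}(\id,S_\cP)=0$ and
\[\Hom^*(\Delta_\cP,(S_{\cP^{op}}\otimes\id)\Delta_\cP)=0=\Hom^*(\Delta_\cP,(\id\otimes S_\cP)\Delta_\cP)\,.\]
\end{lemma}
\begin{proof}
Write $\cP$ as the category of perfect modules over a dg algebra $A$. The Serre functor is given by the dual bimodule $A^\vee$. By adjunction, $\Hom^*_{A^{op}\otimes A}(A,A^\vee)$ is dual to $\HH_*(A)=0$. The Serre functor of $\cP^{op}$ is the opposite of $S_\cP^{-1}$. Hence both $(S_{\cP^{op}}\otimes\id)\Delta_\cP$ and $(\id\otimes S_\cP)\Delta_\cP$ correspond to $S_\cP\in\End(\cP)$.
\end{proof}

Krah \cite[Theorem 1.1]{Kra} proved that the blow-up of $\PP^2_\C$ in ten general points carries an exceptional collection of line bundles $L_1,\dots,L_{13}$ which is not full. The $L_i$ are fixed integral combinations of the hyperplane class and the exceptional curves. We need such an example over $\Q$.

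\begin{lemma}\label{phantom}
There is a saturated category $\cP\neq0$ over $\Q$ such that
\begin{enumerate}
\item $\cP$ is a full subcategory of a saturated category with a full exceptional collection,
\item $\HH_*(\cP)=0$,
\item $K_0(\D^b(X)\otimes\cP_\C)=0$ for every smooth projective variety $X$ over $\C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the universal blow-up over the open subset $U\subset(\PP^2_\Q)^{10}$ of tuples of distinct points. Apply Krah's theorem to general points with algebraically independent coordinates. It shows that on the generic fibre the $L_i$ form an exceptional collection which is not full. By semicontinuity we can shrink $U$ so that they form an exceptional collection on every fibre.

Take a direct sum of powers of a relatively very ample line bundle which generates the derived category of every fibre, and mutate it through the $L_i$ relatively to $U$. The resulting perfect complex restricts to zero on a fibre if and only if the collection on that fibre is full. The image of its support in $U$ is closed and contains the generic point. So the collection is not full on any fibre.

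Let $B$ be the fibre over a rational point of $U$ and $\cP:=\langle L_1,\dots,L_{13}\rangle^\perp\subset\D^b(B)$. By the blow-up formula, $\D^b(B)$ has a full exceptional collection of length $13$. This gives (i), and (ii) follows from the additivity of Hochschild homology. It also gives $K_0(X\times B_\C)=K_0(X)\otimes K_0(B_\C)$. The Gram matrix of the $L_i$ is unipotent, so they form a basis of $K_0(B_\C)\cong\Z^{13}$. Thus the subcategories $\D^b(X)\boxtimes L_i$ already span $K_0(X\times B_\C)$, and the complementary summand $K_0(\D^b(X)\otimes\cP_\C)$ is zero.
\end{proof}

We fix such a category $\cP$ for the rest of the paper.

Let $F\colon\cA\to\cB$ be a functor between saturated categories with left adjoint $L$ and right adjoint $R$. Its \emph{cotwist} and its \emph{twist} are the cones of the unit and the counit,
\[C:=\cone(\id\to RF)\quad,\quad T:=\cone(FR\to\id)\,.\]
The functor $F$ is \emph{spherical} if $C$ is an equivalence and $R\simeq CL$. Any isomorphism $R\simeq CL$ suffices here (see \cite{Add} and \cite{Mea}).

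\begin{prop}[\cite{Add}, \cite{AL}]\label{twist}
The twist of a spherical functor is an autoequivalence.
\end{prop}

\section{Embeddings into cubes}\label{cubes}
In this section and the next we work over $\Q$. We regard a finite poset $\Pi$ as a linear category with $\Hom(p,q)=\Q$ for $p\le q$ and $\Hom(p,q)=0$ otherwise. Let $\D(\Pi)$ be its category of perfect modules. Its objects are contravariant functors from $\Pi$ to complexes. We identify $p\in\Pi$ with the functor that it represents, so the elements of $\Pi$ form a full exceptional collection.

If $\Pi\subset\Pi'$ carries the induced order, then $\D(\Pi)$ is a full subcategory of $\D(\Pi')$. Moreover, $\D(\Pi\times\Pi')\simeq\D(\Pi)\otimes\D(\Pi')$. The \emph{cubes} are the categories
\[\cC_m:=\D(\{0<1\}^m)\simeq\cC_1^{\otimes m}\simeq\cC_m^{op}\,.\]
We call a saturated category \emph{cubical} if it has a fully faithful functor to some cube. Every $\D(\Pi)$ is cubical, since $p\mapsto\{q\mid q\le p\}$ embeds $\Pi$ into its power set.

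\begin{lemma}\label{excdiag}
The diagonal $\Delta_{\cC_m}$ is an exceptional object of $\cC_m^{op}\otimes\cC_m$.
\end{lemma}
\begin{proof}
By the K\"unneth formula we may assume $m=1$. Then $\Hom^*(\Delta,\Delta)$ is the Hochschild cohomology of the path algebra of the $A_2$-quiver. The standard bimodule resolution computes it by the complex $\Q^2\to\Q$, $(s,t)\mapsto s-t$, in degrees $0$ and $1$.
\end{proof}

A simplicial complex on a finite set $V$ is a family of subsets of $V$ which contains $\emptyset$ and is closed under taking subsets. A \emph{$\Pi$-complex} $K$ is a family $(K_p)_{p\in\Pi}$ of simplicial complexes on a common set $V$ such that $K_q\subset K_p$ for $p\le q$. The augmented rational chain complexes of the $K_p$ define a module $\tilde C(K)$ over $\Pi$.

\begin{lemma}\label{real}
Every $X\in\D(\Pi)$ satisfies $X[N]\simeq\tilde C(K)$ for some $N\in\Z$ and some $\Pi$-complex $K$.
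\end{lemma}
\begin{proof}
For $X=0$ take every $K_p$ to be the same point. Every object is obtained from $0$ by finitely many steps of the form $X=\cone(q[j]\to X')$ with $q\in\Pi$. So we may assume that $X$ has this form and that $X'[N]\simeq\tilde C(K)$. The morphism $q[j]\to X'$ is then a class $c\in\tilde\Ho_{j+N}(K_q,\Q)$.

Taking the join of all $K_p$ with the same two new points suspends them and increases $N$ by one. By Serre's theorem \cite{Ser}, the stable Hurewicz map of a finite complex is a rational isomorphism. Hence, after increasing $N$, we have $j+N\ge1$ and there is a map $f\colon S^{j+N}\to|K_q|$ with $f_*[S^{j+N}]=\lambda c$ for some $\lambda\neq0$. We may take $f$ to be simplicial for some triangulation of the sphere.

Let $M$ be the simplicial mapping cone of $f$ (see \cite[section 2.C]{Hat}). It contains $K_q$, and each of its other simplices has a vertex outside of $V$. Define a $\Pi$-complex by $K'_p:=K_p\cup M$ for $p\le q$ and $K'_p:=K_p$ otherwise. Then
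\[\tilde C(K')/\tilde C(K)\cong q\otimes C(M,K_q)\simeq q[j+N+1]\,.\]
Evaluation at $q$ shows that the connecting morphism $q[j+N]\to\tilde C(K)$ is $\pm\lambda c$. Thus $\tilde C(K')\simeq X[N]$.
\end{proof}

\begin{prop}\label{universal}
Every saturated category $\cT$ over $\Q$ with a full exceptional collection is cubical.
\end{prop}
\begin{proof}
We use induction on the length of the collection. Splitting off the last object exhibits $\cT$ as the gluing of a category $\cT'$ and $\D^b(\Q)$ along the functor given by some object $X\in\cT'$. By induction, $\cT'\subset\D(\Pi)$ for a finite poset $\Pi$. Choose $K$ and $N$ for $X$ as in lemma \ref{real}.

Let $\Lambda$ be the power set of $V$, ordered by reverse inclusion. We order $\Pi':=\Pi\sqcup\Lambda$ by adding the relations $p\le\sigma$ for $\sigma\in K_p$. This is transitive by the definition of a $\Pi$-complex. Let $e\in\D(\Lambda)\simeq\cC_1^{\otimes V}$ be the exterior product of the exceptional objects $\cone(\{v\}\to\emptyset)\in\cC_1$ for $v\in V$. Then $e$ is exceptional. Explicitly, it is the complex with $\bigoplus_{|\sigma|=j}\sigma$ in degree $-j$ and the simplicial boundary as its differential. In $\D(\Pi')$ we therefore have
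\[\Hom(e,p)=0\quad,\quad\Hom(p,e)\cong\tilde C(K_p)[1]\]
functorially in $p\in\Pi$. So $e[-N-1]$ and $X$ represent the same module on $\D(\Pi)$. By the uniqueness of gluings, the subcategory $\langle\cT',e\rangle\subset\D(\Pi')$ is equivalent to $\cT$.
\end{proof}

\begin{cor}\label{closure}
The category $\cP$ is cubical. Opposites, tensor products and gluings of cubical categories are cubical. In particular, $\End(\cA)$ is cubical if $\cA$ is.
\end{cor}
\begin{proof}
The first claim follows from lemma \ref{phantom} (i). Opposites and tensor products of cubes are cubes. Let $\alpha\colon\cA\to\cC_l$ and $\beta\colon\cB\to\cC_m$ be fully faithful. The gluing along $\Phi\colon\cB\to\cA$ is a full subcategory of the gluing of $\cC_l$ and $\cC_m$ along $\alpha\Phi\beta^R$. The latter has a full exceptional collection.
\end{proof}

\begin{remark}
Orlov \cite{Orl3} embeds every proper category with a full exceptional collection into the derived category of a tower of projective bundles. We use cubes because they embed into derived categories of Fano varieties and have exceptional diagonals. The existence of phantoms on Fano varieties is also reported in \cite[Problem 21]{JS}.
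\end{remark}

\section{The diagonal of a phantom}\label{diag}
We fix $n\ge2$. The aim of this section is the following statement.

\begin{prop}\label{key}
There are an integer $m\ge1$ and a fully faithful functor $E\colon\cP\to\cC_m^{\otimes n}$ such that $E^RS_IE=0$ for every non-trivial $I\subset\{1,\dots,n\}$.
\end{prop}

We begin with a functor which has the vanishing property but need not be fully faithful. Set $\cW_i:=\cP^{op}$ for $i<n$ and $\cW_n:=\cP^{\otimes n}$. Pairing $\cW_i$ with the $i$-th factor of $\cW_n$ gives
\[\cW:=\cW_1\otimes\dots\otimes\cW_n\simeq(\cP^{op}\otimes\cP)^{\otimes(n-1)}\otimes\cP\simeq\End(\cP)^{\otimes(n-1)}\otimes\cP\,.\]
Partial Serre functors on $\cW$ always refer to the factors $\cW_i$. We define
\begin{align*}
G&\colon\cP\to\cW\quad,\quad x\mapsto\Delta_\cP^{\boxtimes(n-1)}\boxtimes x\,,\\
H&\colon\cW\to\cP\quad,\quad\Psi_1\boxtimes\dots\boxtimes\Psi_{n-1}\boxtimes x\mapsto\Psi_1\cdots\Psi_{n-1}(x)\,.
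\end{align*}
Then $HG\simeq\id$, and we use this isomorphism as an identification.

\begin{lemma}\label{vanish}
For $x,y\in\cP$ and non-trivial $I$ we have $\Hom^*(Gx,S_IGy)=0$.
\end{lemma}
\begin{proof}
There is an $i<n$ such that exactly one of $i$ and $n$ lies in $I$. On the $i$-th copy of $\cP^{op}\otimes\cP$ the functor $S_I$ then acts by $S_{\cP^{op}}\otimes\id$ or by $\id\otimes S_\cP$. The corresponding K\"unneth factor vanishes by lemma \ref{hh}.
\end{proof}

We will remove the superfluous morphisms between the objects $Gx$ by gluing two copies of $\cW$. Related embedding results for phantoms are due to Efimov \cite{Efi}.

\begin{lemma}\label{retract}
There are a functor $\Phi\in\End(\cW)$ and a morphism $\eta\colon G\to\Phi G$ such that for all $x,y\in\cP$ the sequence
\[0\to\Hom^*(x,y)\xrightarrow{(G,G)}\Hom^*(Gx,Gy)^{\oplus2}\xrightarrow{\partial}\Hom^*(Gx,\Phi Gy)\to0\]
with $\partial(f,g)=\eta_y\circ f-\Phi(g)\circ\eta_x$ is exact.
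\end{lemma}
\begin{proof}
Let $u\colon\id\to G^RG$ be the unit and $\varepsilon\colon GG^R\to\id$ the counit. Let $\gamma\colon G\to H^R$ be adjoint to $HG=\id$, and set $\pi:=H\varepsilon\colon G^R=HGG^R\to H$. The triangle identity gives $\pi G\circ u=\id$. We define $\Phi$ by the exact triangle
\begin{equation}\label{phi}
\Phi\to GH\oplus H^RG^R\xrightarrow{(\gamma H,\,-H^R\pi)}H^RH\,.
\end{equation}
After precomposition with $G$, the second map becomes $(\gamma,-H^R\pi G)\colon G\oplus H^RG^RG\to H^R$. Its composition with
\[(\id,H^Ru\circ\gamma)\colon G\to G\oplus H^RG^RG\]
is zero. Let $\eta\colon G\to\Phi G$ be a lift of the latter morphism.

Write $A=\Hom^*(Gx,Gy)$ and $B=\Hom^*(x,y)$. Evaluate (\ref{phi}) at $Gy$ and apply $\Hom^*(Gx,-)$. Adjunction gives
\[\Hom^*(Gx,H^RG^RGy)\cong\Hom^*(x,G^RGy)\cong A\quad,\quad\Hom^*(Gx,H^Ry)\cong B\,.\]
The induced map $A\oplus A\to B$ is $(f,g)\mapsto Hf-Hg$, which is surjective. Hence
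\[\Hom^*(Gx,\Phi Gy)\cong\{(f,g)\in A\oplus A\mid Hf=Hg\}\,.\]
By the definition of $\eta$, this isomorphism sends $\eta_y\circ f$ to $(f,GHf)$ and $\Phi(g)\circ\eta_x$ to $(GHg,g)$. Therefore
\[\partial(f,g)=(f-GHg,\,GHf-g)\,.\]
The kernel of $\partial$ consists of the pairs $(Gh,Gh)$ with $h\in B$, and $G\colon B\to A$ is injective. In degree $j$ the target of $\partial$ has dimension $2\dim A^j-\dim B^j$. Thus $\partial$ is surjective.
\end{proof}

The functor $\Phi$ need not be a tensor product of endofunctors of the $\cW_i$. The next lemma nevertheless allows us to glue along it one factor at a time.

\begin{lemma}\label{split}
There are cubes $\cU_1,\dots,\cU_n$, functors $a_i\colon\cU_i\to\End(\cW_i)$ and an exceptional object $e\in\cU:=\cU_1\otimes\dots\otimes\cU_n$ such that
\[(a_1\otimes\dots\otimes a_n)(e)\simeq\Phi\quad\text{in}\quad\End(\cW_1)\otimes\dots\otimes\End(\cW_n)\simeq\End(\cW)\,.\]
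\end{lemma}
\begin{proof}
For $i<n$, corollary \ref{closure} gives a cube $\cU_i$ and a fully faithful functor $b_i\colon\End(\cW_i)\to\cU_i$. Put $a_i:=b_i^R$, so that $a_ib_i\simeq\id$. Set $\cU_n:=(\cU_1\otimes\dots\otimes\cU_{n-1})^{op}$ and $e:=\Delta_{\cU_n}$. This object is exceptional by lemma \ref{excdiag}. The object
\[\Phi':=(b_1\otimes\dots\otimes b_{n-1}\otimes\id)(\Phi)\in\cU_n^{op}\otimes\End(\cW_n)\]
corresponds to a functor $a_n\colon\cU_n\to\End(\cW_n)$ with $(\id\otimes a_n)(e)\simeq\Phi'$. Applying $a_1\otimes\dots\otimes a_{n-1}\otimes\id$ to this isomorphism gives the claim.
\end{proof}

Let $\cA_i=\langle\cW_i,\cU_i\otimes\cW_i\rangle$ be the gluing along
\[\cU_i\otimes\cW_i\to\cW_i\quad,\quad v\boxtimes w\mapsto a_i(v)(w)\,,\]
and let $\lambda_{i,1}$ and $\lambda_{i,2}$ be the inclusions of its two components. Set $\cA:=\cA_1\otimes\dots\otimes\cA_n$ and $\lambda_s:=\bigotimes_i\lambda_{i,s}$ for $s=1,2$. Since $e$ is exceptional, both functors
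\[\iota_1,\iota_2\colon\cW\to\cA\quad,\quad\iota_1(w):=\lambda_1(w)\quad,\quad\iota_2(w):=\lambda_2(e\boxtimes w)\]
are fully faithful. We have $\iota_2^R\iota_1=0$, and lemma \ref{split} gives $\iota_1^R\iota_2\simeq\Phi$. Thus their images generate a copy of the gluing along $\Phi$. Let $\theta\colon\iota_1G\to\iota_2G$ be adjoint to $\eta$ and define
\[E_0:=\cone(\theta)\colon\cP\to\cA\,.\]

\begin{lemma}\label{ff}
The functor $E_0$ is fully faithful, and $E_0^RS_IE_0=0$ for every non-trivial $I$.
\end{lemma}
\begin{proof}
For the cones $E_0x$ and $E_0y$, the map $\partial$ in (\ref{les}) is the one of lemma \ref{retract}. It is surjective, so $\Hom^*(E_0x,E_0y)$ is its kernel. Under this identification $E_0(h)$ corresponds to $(Gh,Gh)$. Lemma \ref{retract} now shows that $E_0$ is fully faithful.

For the second claim it suffices to prove $\Hom^*(\iota_sGx,S_I\iota_tGy)=0$ for $s,t\in\{1,2\}$. The functor $\lambda_s^RS_I\lambda_t$ is the tensor product of the functors $\lambda_{i,s}^RS_{\cA_i}\lambda_{i,t}$ for $i\in I$ and $\lambda_{i,s}^R\lambda_{i,t}$ for $i\notin I$. If $(s,t)=(2,1)$, the factors with $i\notin I$ vanish by semiorthogonality. If $(s,t)=(1,2)$, the factors with $i\in I$ vanish by semiorthogonality and Serre duality. Both kinds of factors occur because $I$ is non-trivial.

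If $s=t$, then $\lambda_s^RS_I\lambda_s$ is the partial Serre functor of $\cW$ or of $\bigotimes_i(\cU_i\otimes\cW_i)$ by (\ref{serre}). The two spaces in question are therefore
\[\Hom^*(Gx,S_IGy)\quad\text{and}\quad\Hom^*(e,S_Ie)\otimes\Hom^*(Gx,S_IGy)\,.\]
They vanish by lemma \ref{vanish}.
\end{proof}

By corollary \ref{closure} there are fully faithful functors $\mu_i\colon\cA_i\to\cC_m$ for a common $m\ge1$. Their tensor product $\mu$ satisfies $\mu^RS_I\mu\simeq S_I$ by (\ref{serre}). Hence $E:=\mu E_0$ has the properties stated in proposition \ref{key}.

\section{Composition with the restriction to anticanonical divisors}\label{restr}
We now extend scalars to $\C$, keeping the names $E$ and $\cC_m$. The assertions of proposition \ref{key} are preserved, and we still have $\cP_\C\neq0$ and $\HH_*(\cP_\C)=0$. Put $r_0:=m+1$ and let $Y_i\subset Z_i:=\Sigma^{r_i}$ be as in theorem \ref{main}. Let $\iota\colon Y\hookrightarrow Z:=Z_1\times\dots\times Z_n$ be the inclusion and $d:=\dim Y=\dim Z-n$.

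Let $\ell\subset\Sigma$ be the exceptional curve. We have $\Ho^*(\reg(-\ell))=0$ and $\Ho^*(\reg(\ell))=\C[0]$. Hence $\langle\reg,\reg(\ell)\rangle\subset\D^b(\Sigma)$ is equivalent to $\cC_1$, which gives an embedding $\cC_m\subset\D^b(\Sigma^m)$. Taking the exterior product with $r_i-m\ge1$ copies of the exceptional sheaf $\reg_\ell(\ell)$ yields a fully faithful functor
\[\nu_i\colon\cC_m\to\D^b(Z_i)\,.\]
All objects in its image are supported on $\Sigma^{r_i-1}\times\ell$. We set
\[\tilde E:=(\nu_1\otimes\dots\otimes\nu_n)\circ E\colon\cP_\C\to\D^b(Z)\quad,\quad F:=\iota^*\circ\tilde E\colon\cP_\C\to\D^b(Y)\,.\]
The functor $\tilde E$ is fully faithful, and the right adjoint of $F$ is $R=\tilde E^R\iota_*$.

\begin{lemma}\label{cotwist}
The cotwist of $F$ is $C\simeq S_{\cP_\C}[-d]$.
\end{lemma}
\begin{proof}
By the projection formula, $RF\simeq\tilde E^R(\tilde E(-)\otimes\iota_*\reg_Y)$, and the unit is induced by $\reg_Z\to\iota_*\reg_Y$. Put $\omega_I:=\bigotimes_{i\in I}\pr_i^*\omega_{Z_i}$. The Koszul resolution of $\iota_*\reg_Y$ shows that $\cone(\reg_Z\to\iota_*\reg_Y)$ has a filtration whose factors are the $\omega_I[|I|]$ with $I\neq\emptyset$. So $C$ has a filtration with factors
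\[\tilde E^R(\tilde E(-)\otimes\omega_I)[|I|]\quad,\quad I\neq\emptyset\,.\]
Up to a shift, the tensor product with $\omega_I$ is the partial Serre functor $S_I$ of $\D^b(Z)\simeq\bigotimes_i\D^b(Z_i)$. For non-trivial $I$, formula (\ref{serre}) and proposition \ref{key} give $\tilde E^RS_I\tilde E\simeq E^RS_IE=0$. The remaining factor belongs to $I=\{1,\dots,n\}$ and equals
\[\tilde E^RS_Z\tilde E[n-\dim Z]\simeq S_{\cP_\C}[-d]\,.\qedhere\]
\end{proof}

\begin{cor}\label{spherical}
The functor $F$ is spherical and $FR\neq0$.
\end{cor}
\begin{proof}
The cotwist is an equivalence by lemma \ref{cotwist}. Since $\omega_Y$ is trivial, the left adjoint of $F$ is $L\simeq S_{\cP_\C}^{-1}R[d]$. Thus $CL\simeq R$, and $F$ is spherical.

Suppose that $FR=0$. Then $F=0$, because $F$ is a direct summand of $FRF$. It follows that $C\simeq[1]$ and hence $S_{\cP_\C}\simeq[d+1]$. As $\cP_\C\neq0$, this gives $\Hom^*(\id,S_{\cP_\C})\neq0$, contrary to lemma \ref{hh}.
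\end{proof}

By proposition \ref{twist}, the twist $T$ of $F$ is an autoequivalence of $\D^b(Y)$.

\section{Comparison with decomposable autoequivalences}
Let $\cK\in\D^b(Y\times Y)$ be the kernel of $T$. The defining triangle of $T$ provides a morphism $\tau\colon\reg_\Delta\to\cK$. We use the same letter for the induced morphism $\id\to T$.

The divisor $Y_i\subset Z_i$ is irreducible and ample, so it is not contained in $\Sigma^{r_i-1}\times\ell$. Hence $D_i:=Y_i\cap(\Sigma^{r_i-1}\times\ell)$ is a proper closed subset of $Y_i$. We write $D_I:=\prod_{i\in I}D_i$ and $D:=D_1\times\dots\times D_n$.

\begin{lemma}\label{support}
If the support of $B\in\D^b(Y)$ is disjoint from $D$, then $\tau_B\colon B\to TB$ is an isomorphism.
\end{lemma}
\begin{proof}
The category $\cC_m^{\otimes n}$ is generated by exterior products. By the choice of the $\nu_i$, every object $Fx$ is therefore supported on $D$. So $\Hom^*(x,RB)\cong\Hom^*(Fx,B)=0$ for all $x$, which means that $RB=0$.
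\end{proof}

\begin{lemma}\label{order}
The autoequivalence $T$ has infinite order.
\end{lemma}
\begin{proof}
Suppose that $T^k\simeq\id$ for some $k>0$. The kernel of an equivalence is unique (see \cite{Orl1}), so the $k$-fold convolution $\cK^{*k}$ is isomorphic to $\reg_\Delta$. Iterating $\tau$ gives a morphism
\[\reg_\Delta\xrightarrow{\tau}\cK\to\cK^{*2}\to\dots\to\cK^{*k}\simeq\reg_\Delta\,.\]
It is a scalar, and lemma \ref{support} applied to a point outside of $D$ shows that this scalar is not zero. Thus $\tau$ is the inclusion of a direct summand. Since $T$ is an equivalence, $\Hom(\cK,\cK)\cong\Hom(\reg_\Delta,\reg_\Delta)=\C$. Hence $\tau$ is an isomorphism and $FR=0$. This contradicts corollary \ref{spherical}.
\end{proof}

\begin{prop}\label{indec}
For $k\neq0$ the autoequivalence $T^k$ is not decomposable.
\end{prop}
\begin{proof}
Inverses of decomposable autoequivalences are decomposable, so we may assume $k>0$. Suppose that $T^k\simeq\Psi_1\boxtimes\Psi_2$ with non-trivial $I,J$ and equivalences $\Psi_1\colon\D^b(Y_I)\to\D^b(Y_J)$ and $\Psi_2\colon\D^b(Y_{I^c})\to\D^b(Y_{J^c})$. Choose a point $y\in Y_I\setminus D_I$. Then $\{y\}\times Y_{I^c}$ is disjoint from $D$. Lemma \ref{support} gives an isomorphism
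\begin{equation}\label{slice}
\Psi_1(\C(y))\boxtimes\Psi_2(B)\simeq\C(y)\boxtimes B
\end{equation}
which is natural in $B\in\D^b(Y_{I^c})$. Here the left-hand side is formed on $Y_J\times Y_{J^c}$ and the right-hand side on $Y_I\times Y_{I^c}$.

Taking $B=\C(z)$ shows that the support of $\Psi_1(\C(y))$ is the image of $(y,z)$ in $Y_J$. This image is thus independent of $z\in Y_{I^c}$, which forces $J\subset I$. By symmetry $J^c\subset I^c$, so $I=J$.

Now (\ref{slice}) for $B=\C(z)$ shows that $\Psi_1(\C(y))\simeq\C(y)[a]$ for some $a\in\Z$. Pushing (\ref{slice}) forward to $Y_{I^c}$ for arbitrary $B$ gives $\Psi_2\simeq[-a]$. In the same way $\Psi_1$ is a shift. Hence $T^k$ is a shift. As it fixes the skyscraper sheaves outside of $D$, it is the identity. This contradicts lemma \ref{order}.
\end{proof}

In particular, the cosets $T^k\cdot\Aut^{\boxtimes}(\D^b(Y))$ for $k\in\Z$ are pairwise distinct.

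\begin{prop}\label{ktrivial}
We have $[\cK]=[\reg_\Delta]$ in $K_0(Y\times Y)$.
\end{prop}
\begin{proof}
The difference $[\reg_\Delta]-[\cK]$ is the class of the kernel of $FR$. This kernel is the image of $R$ under the functor
\[\Fun(\D^b(Y),\cP_\C)\to\End(\D^b(Y))\simeq\D^b(Y\times Y)\]
given by composition with $F$. The source is equivalent to $\D^b(Y)\otimes\cP_\C$, whose Grothendieck group is zero by lemma \ref{phantom} (iii).
\end{proof}

Corollary \ref{spherical} and propositions \ref{indec} and \ref{ktrivial} complete the proof of theorem \ref{main}.

\begin{thebibliography}{HNW}
\bibitem[Abu]{Abu} R.~Abuaf, \emph{Derived invariance of holomorphic two-forms and homological motives of stably holomorphically symplectic varieties}, arXiv:2611.11708.
\bibitem[Add]{Add} N.~Addington, \emph{New derived symmetries of some hyperk\"ahler varieties}, Algebr. Geom. 3 (2016), 223--260.
\bibitem[AL]{AL} R.~Anno and T.~Logvinenko, \emph{Spherical DG-functors}, J. Eur. Math. Soc. 19 (2017), 2577--2656.
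\bibitem[Bea1]{Bea1} A.~Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983), 755--782.
\bibitem[Bea2]{Bea2} A.~Beauville, \emph{Some remarks on K\"ahler manifolds with $c_1=0$}, in: Classification of algebraic and analytic manifolds, Progr. Math. 39, Birkh\"auser, 1983, 1--26.
\bibitem[Efi]{Efi} A.~Efimov, \emph{Wall finiteness obstruction for DG categories}, preprint, 2023.
\bibitem[Hat]{Hat} A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.
\bibitem[HNW]{HNW} D.~Huybrechts and M.~Nieper-Wi{\ss}kirchen, \emph{Remarks on derived equivalences of Ricci-flat manifolds}, Math. Z. 267 (2011), 939--963.
\bibitem[JS]{JS} \emph{Report on the first Jane Street Math+AI Workshop}, organized by A.~Yuan, arXiv:2612.50916.
\bibitem[Kra]{Kra} J.~Krah, \emph{A phantom on a rational surface}, Invent. Math. 235 (2024), 1009--1018.
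\bibitem[Kru]{Kru} A.~Krug, \emph{New derived autoequivalences of Hilbert schemes and generalised Kummer varieties}, arXiv preprint, 2013.
\bibitem[KL]{KL} A.~Kuznetsov and V.~Lunts, \emph{Categorical resolutions of irrational singularities}, Int. Math. Res. Not. (2015), 4536--4625.
\bibitem[Lei]{Lei} D.~Leijnse, \emph{Varieties admitting a holomorphic symplectic form: LLV algebras and derived equivalences}, arXiv:2605.26398.
\bibitem[Mea]{Mea} C.~Meachan, \emph{A note on spherical functors}, Bull. Lond. Math. Soc. 53 (2021), 956--962.
\bibitem[Orl1]{Orl1} D.~Orlov, \emph{Equivalences of derived categories and K3 surfaces}, J. Math. Sci. 84 (1997), 1361--1381.
\bibitem[Orl2]{Orl2} D.~Orlov, \emph{Derived categories of coherent sheaves on abelian varieties and equivalences between them}, Izv. Math. 66 (2002), 569--594.
\bibitem[Orl3]{Orl3} D.~Orlov, \emph{Smooth and proper noncommutative schemes and gluing of DG categories}, Adv. Math. 302 (2016), 59--105.
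\bibitem[Ser]{Ser} J.-P.~Serre, \emph{Groupes d'homotopie et classes de groupes ab\'eliens}, Ann. of Math. 58 (1953), 258--294.
\bibitem[ST]{ST} P.~Seidel and R.~Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. 108 (2001), 37--108.
\bibitem[To\"e]{Toe} B.~To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. 167 (2007), 615--667.
\bibitem[TV]{TV} B.~To\"en and M.~Vaqui\'e, \emph{Moduli of objects in dg-categories}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007), 387--444.
\end{thebibliography}

\end{document}
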